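\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbf H}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\gE}{\gamma_{\mathrm e}}
\newcommand{\gC}{\gamma_{\mathrm c}}

\begin{document}

\title{Decay rates of the most subradiant states of an atomic chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the longest-lived states with $m$ excitations in a chain of $N$ two-level atoms radiating into free space. Numerical and perturbative studies predict that they are free-fermion states with decay rates of order $N^{-3}$. We prove this for every fixed $m$. The result covers all spacings below half a wavelength for dipoles parallel to the chain, and all polarisations for spacings between about $0.24$ and $0.5$ wavelengths. The state with quantum numbers $\xi_1<\dots<\xi_m$ decays at the rate $(\gE+(m-1)\gC)(\xi_1^2+\dots+\xi_m^2)N^{-3}+O(N^{-4+\eps})$. Both constants are explicit and positive, so the rates are not additive. The proof combines approximate eigenvectors built from scattering solutions with a radiation estimate that excludes darker states in the rest of the spectrum.
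\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

In the Markov approximation, a regular chain of $N$ two-level atoms in free space is described by the non-Hermitian spin Hamiltonian
\[
\HH=\sum_{j,l=1}^N h_{j-l}\,s_j^+s_l^-
\]
on $(\mathbb C^2)^{\otimes N}$. Here $s_j^\pm$ are the raising and lowering operators of the $j$th atom, $h_0=-i/2$, and for $n\geq1$
\begin{equation}\label{eq:h}
h_n=h_{-n}=-\frac34\,e^{i\beta n}\biggl[\frac{1-t}{\beta n}+(3t-1)\biggl(\frac1{(\beta n)^3}-\frac i{(\beta n)^2}\biggr)\biggr];
\end{equation}
see \cite{AG}. The parameter $\beta$ is $2\pi$ times the ratio of the spacing to the wavelength, and $t\in[0,1]$ is the squared modulus of the component of the unit dipole along the chain. The number $m$ of excited atoms is conserved, and we write $\HH_m$ for the restriction of $\HH$ to the corresponding sector. Thus $\HH_1$ is a Toeplitz matrix, while $\HH_m$ describes $m$ hard-core bosons with long-range complex hopping. The \emph{decay rate} of an eigenvalue $E$ is $\Gamma=-2\im E$. Eigenvectors with small $\Gamma$ are called \emph{subradiant}. They are of interest for photon storage \cite{AG}, and many-body subradiance has recently been observed in ordered arrays \cite{Dou}.

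Asenjo-Garcia, Moreno-Cardoner, Albrecht, Kimble and Chang \cite{AG} found numerically that for $\beta<\pi$ the $\xi$th smallest decay rate of $\HH_1$ scales as $\xi^2/N^3$. They also proposed that the most subradiant eigenvectors of $\HH_m$ are \emph{free-fermion states}. With $M=N+1$, these are
\[
\Psi_\xi(x)=(-1)^{x_1+\dots+x_m}\det\Bigl(\sin\frac{\pi\xi_ix_j}{M}\Bigr)_{i,j=1}^m ,
\]
where $x_1<\dots<x_m$ are the excited sites and $1\leq\xi_1<\dots<\xi_m\leq N$. For atoms coupled to a waveguide, the decay rate of such a state is approximately the sum of the rates of its constituents \cite{Alb,ZM19}. In free space, Henriet, Douglas, Chang and Albrecht \cite{Hen} observed a moderate excess over this sum. Pair losses have recently been computed in a model with strong nearest-neighbour hopping \cite{Pod}.

The closest earlier work is due to Zhang and M{\o}lmer \cite{ZM20,ZM22}. They compare $\HH_m$ with a nearest-neighbour Hamiltonian, show that the difference has matrix elements of order $N^{-3}$ between low-lying free-fermion states, and treat it as a perturbation. This explains the exponent and the form of the eigenvectors. However, it gives no bound on the remainder, and as we will see, the higher orders also contribute at order $N^{-3}$. Nor does it exclude slower decay elsewhere in the spectrum. Below we settle both questions and find the exact constants.

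The symbol $\omega(k)=\sum_nh_ne^{ink}$ is real for $\beta<|k|\leq\pi$. Throughout the paper we assume that
\begin{equation}\label{eq:ass}
0<\beta<\pi,\qquad\text{and}\qquad t\geq\tfrac13\ \text{ or }\ \beta>\beta_*,
\end{equation}
where $\beta_*\approx0.483\pi$ is the unique root in $(0,\pi)$ of
\[
\log\bigl(4\cos^2\tfrac\beta2\bigr)+\beta\tan\tfrac\beta2=\frac{\beta^2}{2\cos^2(\beta/2)}.
\]
This is the known spacing at which the band edge for $t=0$ is flat \cite{Kor,ZM20}. We will show that $\kappa=-\omega''(\pi)/2$ is positive, and we set
\[
\sigma(\theta)=\frac{\omega(\pi)-\omega(\pi-\theta)}\kappa,\qquad d(\theta)=2-2\cos\theta,\qquad\rho=\frac\sigma d .
\]
We define two complex scattering lengths, one for a collision and one for an end of the chain:
\[
a=\frac1\pi\int_{-\pi}^\pi\Bigl(\frac1\sigma-\frac1d\Bigr)d\theta,\qquad b=-\frac1{2\pi}\int_{-\pi}^\pi\frac{\log\rho}{d}\,d\theta .
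\]
Their imaginary parts give the constants
\begin{equation}\label{eq:gamma}
\gE=-8\pi^2\kappa\im b=4\pi\kappa\int_{-\pi}^\pi\frac{\arg\sigma}{d}\,d\theta,\qquad
\gC=-4\pi^2\kappa\im a=4\pi\kappa\int_{-\pi}^\pi\frac{\im\sigma}{|\sigma|^2}\,d\theta .
\end{equation}
Both are strictly positive, because $\im\sigma\geq0$ everywhere and $\im\sigma>0$ on an arc. Eigenvalues are always counted with algebraic multiplicity, and $|\xi|^2=\xi_1^2+\dots+\xi_m^2$.

\begin{theorem}\label{thm:main}
Fix $m,n\geq1$ and $\eps>0$. Let $\Gamma_1^{(m)}\leq\Gamma_2^{(m)}\leq\dots$ be the decay rates of all eigenvalues of $\HH_m$. Let $S_1\leq S_2\leq\dots$ be the values of $|\xi|^2$ over all integers $1\leq\xi_1<\dots<\xi_m$, repeated according to multiplicity. Then, as $N\to\infty$,
\[
\Gamma_n^{(m)}=\bigl(\gE+(m-1)\gC\bigr)\frac{S_n}{N^3}+O(N^{-4+\eps}).
\]
Every corresponding unit eigenvector lies within $O(N^{-1+\eps})$ of the span of the states $\Psi_\xi$ with $|\xi|^2=S_n$.
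\end{theorem}

In particular, the most subradiant state is asymptotically $\Psi_{(1,\dots,m)}$, and
\[
\lim_{N\to\infty}\frac{\Gamma^{(m)}_1}{\Gamma^{(1)}_1+\dots+\Gamma^{(1)}_m}=1+(m-1)\frac{\gC}{\gE}.
\]
Hence the excess seen in \cite{Hen} persists in the limit, and it grows linearly with $m$. For orientation, a coarse quadrature of \eqref{eq:gamma} with $t=1$ and $\beta=0.6\pi$ gives $\gE\approx2.9$ and $\gC/\gE\approx0.6$. These values are not used in the proofs.

Theorem \ref{thm:main} follows from the next two results. In both, an eigenvalue $E$ of $\HH_m$ is written as
\[
E=m\,\omega(\pi)-\kappa\lambda,\qquad\text{so that}\qquad\Gamma=2\kappa\im\lambda .
\]
The first describes the spectrum near the band edge, uniformly in $m$.

\begin{theorem}\label{thm:edge}
Let $\eps>0$ and let $N$ be large. For all $1\leq m\leq N$ and all integers $1\leq S\leq N^{2/5}$, the number of eigenvalues with $|M^2\lambda/\pi^2-S|<\frac12$ equals the number of $\xi$ with $|\xi|^2=S$. Each of them satisfies
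\begin{equation}\label{eq:edge}
\lambda=\frac{\pi^2S}{M^2}\biggl(1-\frac{2\ell_m}{M}\biggr)+O\biggl(\frac{S^4}{N^{4-\eps}}\biggr),\qquad\ell_m=2b+(m-1)a,
\end{equation}
and its unit eigenvectors lie within $O(S^2N^{-1+\eps})$ of the span of the states $\Psi_\xi$ with $|\xi|^2=S$. Every eigenvalue with $|\lambda|\leq N^{-8/5}$ is among these. The constants depend only on $\beta$, $t$ and $\eps$.
\end{theorem}

For example, if $m\to\infty$ with $m\leq N^{1/8-\delta}$ for some $\delta>0$, then the state $\xi=(1,\dots,m)$ has $\Gamma/m\sim\frac13\gC(m/N)^3$. The second result shows that slow decay occurs only near the band edge.

\begin{theorem}\label{thm:slow}
Fix $m\geq1$ and $\eps>0$. For large $N$, every eigenvalue of $\HH_m$ with $\Gamma\leq N^{-14/5}$ satisfies $|\lambda|\leq CN^{1+\eps}\,\Gamma$.
\end{theorem}

We make no claim about $m$ proportional to $N$, about the waveguide model, or about parameters outside \eqref{eq:ass}.

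Formula \eqref{eq:edge} has the form of the energy of free fermions in a box of complex length $M+\ell_m$. For real $a$ this is the familiar hard-rod correction. Agerskov, Reuvers and Solovej \cite{ARS} proved it for the ground state of a dilute Bose gas, and the idea of correcting a Fermi state by the two-body scattering solution is found there. Complex scattering lengths appear in the physics of lossy gases \cite{Dur}. We also use the technique of attaching half-line solutions to the ends of an interval to obtain approximate eigenvectors. It was developed for the fractional Laplacian in \cite{KKMS,Kw}, and for Hermitian Toeplitz matrices by Wszo{\l}a \cite{Wsz}, who identifies the indices by comparison with discrete Laplacians. Since $\HH_m$ is not normal, our comparison is a resolvent estimate rather than an operator inequality.

\subsection{Organisation}
Section \ref{sec:prelim} collects the properties of the symbol and rewrites the problem in terms of bilinear forms. Section \ref{sec:bounds} contains the comparison with the discrete Laplacian and the radiation estimates. The scattering solutions are found in Section \ref{sec:scatt} and are assembled into approximate eigenvectors in Section \ref{sec:approx}. The three theorems are proved in Section \ref{sec:proofs}.

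\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions and notations}
Let $\Lambda=\{1,\dots,N\}$ and $\langle n\rangle=1+|n|$. The letter $\eps$ stands for an arbitrarily small positive exponent, which may differ between occurrences. We write $A\lesssim B$ if $A\leq CB$ with $C$ depending only on $\beta,t,\eps$. Dependence on $m$ is allowed only in Sections \ref{sec:rad} and \ref{sec:slow}.

The circle $\T$ carries normalised measure, and $\hat f(\theta)=\sum_xf(x)e^{ix\theta}$. If $p=\sum_np_ne^{in\theta}$, then $p(D)f=\sum_np_nf(\cdot-n)$ has transform $p\hat f$. We put $\nabla f(x)=f(x+1)-f(x)$ and $L=\nabla^*\nabla=d(D)$. On $\Z^m$ a subscript $i$ indicates action in the variable $x_i$, and
\[
\|\nabla u\|^2=\sum_i\|\nabla_iu\|^2,\qquad\|Lu\|^2=\sum_i\|L_iu\|^2 .
\]
Norms are $\ell^2$ or $L^2$ norms. The pairing $(u,v)=\sum_xu(x)v(x)$ is \emph{bilinear}.

\subsection{Dipole symbol}
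Let $\theta_0=\pi-\beta$, and let $\CC=\{\theta_0<|\theta|\leq\pi\}$ be the light cone. It is known (see Section III.A in \cite{AG}) that $\im\omega(k)=0$ for $\beta<|k|\leq\pi$, and that
\begin{equation}\label{eq:im}
-\im\omega(k)=\frac{3\pi}{8\beta}\Bigl[2t\Bigl(1-\frac{k^2}{\beta^2}\Bigr)+(1-t)\Bigl(1+\frac{k^2}{\beta^2}\Bigr)\Bigr]\qquad\text{for }|k|<\beta .
\end{equation}

\begin{lemma}\label{lem:symbol}
We have $\kappa>0$. The function $\rho$ is even and smooth away from $\pm\theta_0$, and $\rho(0)=1$. Moreover:
\begin{enumerate}
\item[(a)] $\sigma$ is real on $(-\theta_0,\theta_0)$ and $\sigma'(\theta)\gtrsim\theta$ on $(0,\theta_0)$. If $t<1$, then $\sigma'(\theta)\gtrsim(\theta_0-\theta)^{-1}$ on $(\theta_0/2,\theta_0)$.
\item[(b)] If $t<1$, then $\im\sigma\gtrsim1$ on $\CC$. If $t=1$, then $\im\sigma\gtrsim|\theta|-\theta_0$ on $\CC$, and $\sigma$ is $\frac12$-H\"older continuous on $\T$.
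\item[(c)] $\re(e^{-i\phi}\rho)\gtrsim1$ for some $\phi\in(0,\pi/2)$.
\item[(d)] The Fourier coefficients of $\log\rho$ (principal branch) are $o(1/|n|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq\theta<\theta_0$ let $v=\cos\beta+\cos\theta>0$ and $w=\beta\sin\beta$, and put
\[
G=\log(2v)+\frac wv,\qquad P=\beta\,\partial_\beta G-G,\qquad\text{so that}\quad\partial_\beta G=\frac{\beta(1+\cos\beta\cos\theta)}{v^2}>0 .
\]
We have $\sum_{n\geq1}2n^{-1}\cos(n\beta)\cos(n(\pi-\theta))=-\log(2v)$. This formula and its derivatives, applied to \eqref{eq:h}, give
\begin{equation}\label{eq:second}
-\omega''(\pi-\theta)=\frac3{4\beta^3}\bigl[(3t-1)G+(1-t)\beta\,\partial_\beta G\bigr]=\frac3{4\beta^3}\bigl[2tG+(1-t)P\bigr].
\end{equation}
Since $G$ increases with $\beta$, we have $G\geq\log(4\cos^2\frac\theta2)$. The last function is decreasing and has integral zero over $(0,\pi)$. Hence $\int_0^\theta G\gtrsim\theta$ on $(0,\theta_0)$. If $t\geq\frac13$, the first form in \eqref{eq:second} now yields $\kappa>0$ and $\sigma'\gtrsim\theta$.

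Suppose that $\beta>\beta_*$. At $\theta=0$ we have $\partial_\beta P=\beta\,\partial_\beta^2G>0$, and $P$ increases from $-\log4$ to $\infty$ as $\beta$ runs over $(0,\pi)$. Its zero is $\beta_*$, so $P>0$ at $\theta=0$. For fixed $\beta$,
\[
-v^3\,\partial_vP=2w^2-wv+v^2+\beta^2v\cos\beta>0 .
\]
Indeed, $w^2-wv+v^2>0$, and if $\cos\beta<0$, then $v\leq\sin^2\beta$, so $\beta^2v|\cos\beta|\leq w^2$. Thus $P$ increases with $\theta$, and the second form in \eqref{eq:second} yields $\kappa>0$ and $\sigma'\gtrsim\theta$.

By \eqref{eq:h}, there are constants $c_j$, with $c_1=3(1-t)/(4\beta\kappa)$, such that
\begin{equation}\label{eq:coef}
\sigma_n=e^{-in\theta_0}\Bigl(\frac{c_1}n+\frac{c_2}{n^2}+\frac{c_3}{n^3}\Bigr)\qquad\text{for }n\geq1 .
\end{equation}
So $\sigma$ is a combination of a constant and the polylogarithms $\Li_j(e^{i(\pm\theta-\theta_0)})$, $j=1,2,3$. For $j=2,3$ these are absolutely continuous, and their derivatives have at most logarithmic singularities. The terms with $j=1$ contribute $-c_1\log|2(\cos\theta-\cos\theta_0)|$ and a piecewise constant imaginary part. Together with \eqref{eq:im}, this proves (a) and (b).

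Off $\CC$ the function $\rho$ is real and bounded below, and on $\CC$ it has positive imaginary part. At $\pm\theta_0$ it is either continuous and positive, or its real part tends to $+\infty$ while its imaginary part stays bounded. Hence $|\rho|\geq c$ and $0\leq\arg\rho\leq\pi-c$ for some $c>0$, which gives (c).

If $t=1$, then $\log\rho$ is absolutely continuous, and (d) follows from the Riemann--Lebesgue lemma. If $t<1$, let $J(\theta)=1-\log|\sin\frac\theta2|$. The function $1/J$ is absolutely continuous and vanishes at $0$. Therefore $\rho(\theta)/(J(\theta-\theta_0)J(\theta+\theta_0))$ is absolutely continuous and has no zeros, and it remains to consider $\log J$. We have
\[
n\int_0^\pi\log J(\theta)\cos n\theta\,d\theta=\int_0^\pi\frac{\theta\cot(\theta/2)}{2J(\theta)}\,\frac{\sin n\theta}\theta\,d\theta\longrightarrow0
\]
by the Dirichlet--Jordan theorem, since the first fraction has bounded variation and vanishes at $0$.
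\end{proof}

\subsection{Wiener--Hopf factorisation}
Let $\A$ be the class of $p\in L^2(\T)$ that are smooth near $\theta=0$ and satisfy $p_n=O(\langle n\rangle^{-1+\eps})$ for every $\eps>0$. Convolving coefficients shows that $\A$ is an algebra. Write $\zeta=e^{i\theta}$. If $p\in\A$ and $p(0)=0$, then $p/(1-\zeta)\in\A$, as one sees with a smooth partition of unity. If in addition $p_n=0$ for $n<0$, the same is true of the quotient.

Let $p\in\A$ and $|x|\leq2M$. Splitting the kernel at $|n|=4M$, we obtain
\begin{align}
\|p(D)f\|&\lesssim M^\eps\|f\|&&\text{if $f$ is supported in }[-2M,2M],\label{eq:l2}\\
|p(D)f(x)|&\lesssim M^\eps&&\text{if }|f(n)|\leq(1+|n|/M)^{-1+\eps}\text{ for all }n.\label{eq:linf}
\end{align}
In \eqref{eq:l2} the tail of the kernel is estimated in $\ell^2$, and $f$ in $\ell^1$.

Let $l_n$ be the coefficients of $\log\rho$, and set
\[
l_+=\tfrac12l_0+\sum_{n\geq1}l_n\zeta^n,\qquad\rho_+=e^{l_+},\qquad\tau=\frac{\rho-1}d .
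\]
Thus $\rho(\theta)=\rho_+(\theta)\rho_+(-\theta)$ and $\sigma=d+\tau d^2$.

\begin{lemma}\label{lem:WH}
The functions $\rho_+^{\pm1}$, $\rho^{\pm1}$, $\sigma$ and $\tau$ belong to $\A$. There is $q\in\A$, with $q_n=0$ for $n<0$, such that
\begin{equation}\label{eq:q}
\frac1{\rho_+}=1+b(1-\zeta)+(1-\zeta)^2q .
\end{equation}
Furthermore, $\int_\T\tau/\rho_+=-b$.
\end{lemma}

\begin{proof}
The Riesz projection preserves smoothness near a point, so $l_+\in\A$. Also $l_+(0)=0$. By Lemma \ref{lem:symbol}(d), $|l_n|\leq\eps/n$ for large $n$. Hence $e^{\pm l_+}$ is the product of an entire function of $\zeta$ and a power series majorised by $(1-\zeta)^{-\eps}$. So $\rho_+^{\pm1}\in\A$, and these functions have no negative coefficients. The remaining memberships follow, as $\rho-1$ vanishes to second order at $0$.

Let $p\in\A$ have no negative coefficients, and let $p^\flat=-ip'(0)$. Dividing twice by $1-\zeta$, we get $p=p(0)-p^\flat(1-\zeta)+(1-\zeta)^2q$ with $q$ of the same kind. Since $(1-\zeta)^2=-\zeta d$ and $\int_\T\zeta q=0$,
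\[
\int_\T\frac{p(\theta)+p(-\theta)-2p(0)}{d(\theta)}=-p^\flat .
\]
For $p=l_+$ this gives $l_+^\flat=b$. Hence $(\rho_+^{\pm1})^\flat=\pm b$, and \eqref{eq:q} follows. As $\tau$ is even,
\[
\int_\T\frac\tau{\rho_+}=\frac12\int_\T\frac{\rho_+(\theta)+\rho_+(-\theta)-\rho_+(\theta)^{-1}-\rho_+(-\theta)^{-1}}{d(\theta)}=-b.\qedhere
\]
\end{proof}

\subsection{Hard-core bosons and free fermions}
Let $\Omega$ be the set of $x\in\Lambda^m$ with distinct entries, and let $\X$ be the space of symmetric functions on $\Z^m$ supported in $\Omega$. Let $H$ and $H_0$ be the compressions to $\X$ of $\sum_i\sigma(D_i)$ and $\sum_iL_i$. After multiplication by $(-1)^{x_1+\dots+x_m}$, the operator $\HH_m$ becomes $m\,\omega(\pi)-\kappa H$. So the numbers $\lambda$ are the eigenvalues of $H$.

The symmetric bilinear forms of $H$ and $H_0$, and their difference, are
\begin{gather*}
Q(u,v)=\sum_i(\rho(D_i)\nabla_iu,\nabla_iv),\qquad Q_0(u,v)=\sum_i(\nabla_iu,\nabla_iv),\\
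R(u,v)=Q(u,v)-Q_0(u,v)=\sum_i(\tau(D_i)L_iu,L_iv).
\end{gather*}
By Lemma \ref{lem:symbol}(c) and \eqref{eq:l2}, for $u\in\X$ and finitely supported $v$,
\begin{equation}\label{eq:forms}
\|\nabla u\|^2\lesssim|Q(u,\bar u)|\lesssim M^\eps\|\nabla u\|^2,\qquad|R(u,v)|\lesssim M^\eps\|Lu\|\,\|Lv\| .
\end{equation}
Also $\|Lv\|\leq2\|\nabla v\|$ and $\|u\|\leq M\|\nabla u\|$. In particular, $K=H^{-1}$ and $K_0=H_0^{-1}$ exist.

Let $s(x)=\prod_{i<j}\sgn(x_j-x_i)$. The Jordan--Wigner map $\psi\mapsto F=s\psi$ identifies $H_0$ with the Dirichlet Laplacian on antisymmetric functions on $\Lambda^m$. Its eigenvectors therefore correspond to the states $\Psi_\xi$, and its eigenvalues are
\begin{equation}\label{eq:free}
\lambda_\xi=\sum_i4\sin^2\frac{\pi\xi_i}{2M}=\frac{\pi^2|\xi|^2}{M^2}+O\Bigl(\frac{|\xi|^4}{M^4}\Bigr),\qquad\lambda_\xi\geq\frac{4|\xi|^2}{M^2}.
\end{equation}

We often freeze $y=(x_2,\dots,x_m)$ and study the \emph{slice} $u(\cdot,y)$. We call $y$ \emph{admissible} if its entries are distinct points of $\Lambda$, and then we put $Z=\{0,M,x_2,\dots,x_m\}$. Slices of $u\in\X$ vanish on $Z$, and they vanish identically if $y$ is not admissible. By symmetry, each of the forms above, taken on $\X$, is $m$ times the sum over admissible $y$ of the one-dimensional form of the slices.

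\section{Spectral bounds}\label{sec:bounds}

\subsection{Comparison with the discrete Laplacian}

\begin{lemma}\label{lem:H2}
For $\psi\in\X$ we have $\|L\psi\|^2\lesssim M\|H_0\psi\|^2$.
\end{lemma}

\begin{proof}
We may assume that $\psi$ is real. Let $f$ and $\ph$ be slices of $\psi$ and $F=s\psi$. On $\Lambda\setminus Z$ we have $Lf=\pm L\ph$, and $Lf=0$ outside $[0,M]$. For $z\in Z$ we have $Lf(z)=-f(z+1)-f(z-1)$.

Let $z<z'$ be consecutive points of $Z$. The increments $\delta_x=\nabla\ph(x)$, $z\leq x<z'$, sum to zero. Hence $\max\delta_x^2$ is at most the total variation of $\delta_x|\delta_x|$, and
\[
f(z+1)^2+f(z'-1)^2\leq2\sum_{z<x<z'}|L\ph(x)|\bigl(|\delta_x|+|\delta_{x-1}|\bigr).
\]
We sum over the intervals, the slices and the coordinates. The Dirichlet Laplacians $L_i$ on $\Lambda^m$ commute and are non-negative, so $\sum_i\|L_iF\|_{\ell^2(\Lambda^m)}^2\leq\|H_0\psi\|^2$. This gives $\|L\psi\|^2\lesssim\|H_0\psi\|^2+\|H_0\psi\|\,\|\nabla\psi\|$. Finally, $\|\nabla\psi\|\leq M\|H_0\psi\|$.
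\end{proof}

\begin{proposition}\label{prop:res}
We have $\|K-K_0\|\lesssim M^{1+\eps}$.
\end{proposition}

\begin{proof}
Let $g,\tilde g\in\X$ be unit vectors, and put $\psi=K_0g$, $\tilde\psi=K_0\tilde g$ and $w=(K-K_0)g$. Then $Q(w,v)=-R(\psi,v)$ for all $v\in\X$. Taking $v=\bar w$ and using \eqref{eq:forms}, we find that $\|\nabla w\|\lesssim M^\eps\|L\psi\|$. Moreover,
\[
(w,\tilde g)=Q_0(w,\tilde\psi)=-R(\psi,\tilde\psi)-R(w,\tilde\psi).
\]
Thus $|(w,\tilde g)|\lesssim M^\eps\|L\psi\|\,\|L\tilde\psi\|$, and Lemma \ref{lem:H2} applies.
\end{proof}

\subsection{Radiation estimates}\label{sec:rad}
In this subsection $m$ is fixed. We will need a discrete Rellich identity. Define
\[
\partial f(x)=f(x+1)-f(x-1),\qquad Af(x)=(x+\tfrac12)f(x+1)-(x-\tfrac12)f(x-1).
\]
The operator $A$ is real and antisymmetric, and $LA-AL=-\partial^2$. Hence, for finitely supported $f$,
\begin{equation}\label{eq:rellich}
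\re(f,\overline{Af})=0,\qquad2\re(Lf,\overline{Af})=\|\partial f\|^2=4\|\nabla f\|^2-\|Lf\|^2 .
\end{equation}

\begin{lemma}\label{lem:oneD}
Let $f$ be supported in $\Lambda$, let $E\in\mathbb C$, and put $\mathfrak a=\|(\sigma-E)\hat f\|$ and $\mathfrak b=\|(\im\sigma)^{1/2}\hat f\|$. Then, for every $\delta\in(0,1)$ and uniformly in $E$ and $N$,
\begin{equation}\label{eq:oneD}
\|\ind_{\Z\setminus\Lambda}\,\sigma(D)f\|\leq\delta\mathfrak a+C_\delta\mathfrak b,\qquad\|\nabla f\|\lesssim M(\mathfrak a+\mathfrak b).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} For the first bound it suffices, by reflection, to consider $x\leq0$. Let $\zeta_0=e^{-i\theta_0}$. Put $\mu(r)=1$ if $t<1$, and $\mu(r)=1-r$ if $t=1$. By \eqref{eq:coef}, for $n\geq1$ we have $\sigma_n=\zeta_0^n\int_0^1r^{n-1}\nu(r)\,dr$, where
\[
\nu(r)=c_1-c_2\log r+\tfrac12c_3\log^2r,\qquad|\nu(r)|\lesssim\mu(r)(1+\log^2r).
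\]
With $\Phi(z)=\sum_xf(x)z^{x-1}$, we get for $j\geq0$
\[
\sigma(D)f(-j)=\zeta_0^{j+1}\int_0^1r^j\nu(r)\Phi(r\zeta_0)\,dr .
\]
By Hilbert's inequality, the map $(a_j)\mapsto\sum_ja_jr^j$ is bounded from $\ell^2$ to $L^2(0,1)$. Applying this to its adjoint gives
\begin{equation}\label{eq:hankel}
\|\ind_{x\leq0}\,\sigma(D)f\|^2\lesssim\int_0^1|\nu(r)\Phi(r\zeta_0)|^2\,dr .
\end{equation}

\emph{Step 2.} Let $w=(\im\sigma)^{1/2}$ on $\CC$ and $w=|\sigma-E|$ elsewhere. Let $P_r$ be harmonic measure at $r\zeta_0$. We claim that
\begin{equation}\label{eq:sublevel}
P_r\{w<\eta\mu(r)\}\lesssim\eta^{1/2}\qquad\text{for }0<\eta<1 .
\end{equation}
The density of $P_r$ is at most a constant times $\min\{(1-r)^{-1},|e^{i\theta}-\zeta_0|^{-1}\}$. We use Lemma \ref{lem:symbol}(a,b) on three regions.
\begin{itemize}
\item For $|\theta|\leq\theta_0/2$ the density is bounded, and the set in \eqref{eq:sublevel} has length $\lesssim\eta^{1/2}$.
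\item For $\theta_0/2<|\theta|<\theta_0$ the density is $\lesssim|\sigma'|/\mu(r)$. Substituting $\sigma$ as the variable gives the bound $C\eta$.
\item On $\CC$ the set is empty for small $\eta$ if $t<1$, and it has length $\lesssim\eta^2(1-r)^2$ if $t=1$.
\end{itemize}
This proves \eqref{eq:sublevel}, and hence $\int\log(w/\mu(r))\,dP_r\geq-C$.

\emph{Step 3.} Let $U_1(r)$ and $U_2(r)$ be the integrals of $w|\hat f|$ against $P_r$ over $\CC$ and over its complement. The number $p=P_r(\CC)$ is positive and continuous in $r$, and it tends to $\frac12$ as $r\to1$. So $p\geq p_0>0$. By subharmonicity of $\log|\Phi|$, Step 2, and Jensen's inequality on each of the two arcs,
\[
\mu(r)|\Phi(r\zeta_0)|\lesssim\exp\int\log(w|\hat f|)\,dP_r\leq2\,U_1^p\,U_2^{1-p}\leq2\bigl(\delta^{-1/p_0}U_1+\delta U_2\bigr).
\]
The Poisson integral of an $L^2$ function is bounded on $r\leq\frac12$. By Hilbert's inequality it is also square integrable along a radius. Hence the $L^2(0,1)$ norms of $(1+\log^2r)U_1$ and $(1+\log^2r)U_2$ are $\lesssim\mathfrak b$ and $\lesssim\mathfrak a$, respectively. With \eqref{eq:hankel}, and after rescaling $\delta$, this proves the first bound.

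\emph{Step 4.} Choose $\theta_E\in[0,\theta_0]$ so that $\sigma(\theta_E)$ is nearest to $\re E$, and let $e=d(\theta_E)$. Then
\[
|d-e|\lesssim|\sigma-E|+(\im\sigma)^{1/2}\qquad\text{on }\T .
\]
Off $\CC$ this follows from Lemma \ref{lem:symbol}(a). On $\CC$ it is trivial if $t<1$, and if $t=1$ it follows from the inequality at $\theta_0$ and Lemma \ref{lem:symbol}(b). Thus $\|(L-e)f\|\lesssim\mathfrak a+\mathfrak b$.

Since $\|f\|\leq M\|\partial f\|$, we have $\|Af\|\lesssim M\|\partial f\|$. By \eqref{eq:rellich},
\[
\|\partial f\|^2=2\re((L-e)f,\overline{Af})\lesssim M(\mathfrak a+\mathfrak b)\|\partial f\| .
\]
The second bound follows, because $d(\theta)\lesssim\sin^2\theta+\im\sigma(\theta)$.
\end{proof}

Now let $Hu=\lambda u$ with $\|u\|=1$, and consider on all of $\Z^m$ the function
\begin{equation}\label{eq:g}
g=\sum_i\sigma(D_i)u-\lambda u .
\end{equation}
It is symmetric and vanishes on $\Omega$. The next result bounds it by the emitted radiation.

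\begin{proposition}\label{prop:rad}
We have $\|g\|\lesssim M^\eps\,\Gamma^{1/2}$ and $\|\nabla u\|\lesssim M^{1+\eps}\,\Gamma^{1/2}$.
\end{proposition}

\begin{proof}
Since $\lambda=Q(u,\bar u)$, we have $|\lambda|\lesssim M^\eps$ and
\begin{equation}\label{eq:Gamma}
\Gamma=2\kappa m\int_{\T^m}\im\sigma(\theta_1)\,|\hat u|^2 .
\end{equation}
Take the Fourier transform in $x_2,\dots,x_m$, apply Lemma \ref{lem:oneD} with $E=\lambda-\sum_{j\geq2}\sigma(\theta_j)$, and integrate the squares. As $g=\sigma(D_1)u$ for $x_1\notin\Lambda$, we obtain
\begin{equation}\label{eq:ext}
\|\ind_{x_1\notin\Lambda}\,g\|\lesssim\delta\|g\|+C_\delta\Gamma^{1/2},\qquad\|\nabla u\|\lesssim M(\|g\|+\Gamma^{1/2}).
\end{equation}

Fix a closed arc $\CC'\subset\CC$, and let $\Pi=\ind_{\CC'}(D_1)$. By \eqref{eq:Gamma}, $\|\Pi u\|^2\lesssim\Gamma$. The symbol $\sigma$ is bounded on $\CC'$, and $\Pi u$ is supported in $\Lambda$ in the other variables. So \eqref{eq:g} and \eqref{eq:l2} give $\|\Pi g\|\lesssim M^\eps\Gamma^{1/2}$.

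We use the Tur\'an--Nazarov inequality \cite{Naz}: if a trigonometric polynomial $p$ has at most $n$ non-zero coefficients and $Y\subset\T$ has positive measure, then $\sum_j|p_j|\leq(C/|Y|)^{n-1}\sup_Y|p|$, with an absolute constant $C$. Let $Y$ be the part of $\CC'$ where $|p|^2$ is at most twice its mean over $\CC'$. Then $|Y|\geq|\CC'|/2$, and so $\|p\|\leq C_n\|\ind_{\CC'}p\|$.

For admissible $y$, the slice $\ind_\Lambda g(\cdot,y)$ is supported on at most $m-1$ points. Hence
\[
\|g(\cdot,y)\|\lesssim\|\Pi g(\cdot,y)\|+\|\ind_{\Z\setminus\Lambda}\,g(\cdot,y)\| .
\]
If $g(x)\neq0$, then by \eqref{eq:g} some $m-1$ coordinates of $x$ are admissible. By symmetry, $\|g\|^2\leq m\sum_y\|g(\cdot,y)\|^2$, where the sum is over admissible $y$. We conclude that
\[
\|g\|\lesssim\delta\|g\|+(C_\delta+M^\eps)\Gamma^{1/2}.
\]
Since $\|g\|<\infty$, a small fixed $\delta$ gives the first assertion. The second then follows from \eqref{eq:ext}.
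\end{proof}

\section{Scattering solutions}\label{sec:scatt}

Near each point $z\in Z$, a slice of a low-lying eigenvector of $H_0$ is approximately a multiple of a piecewise linear function $V_z$. For $z\in\Lambda$, which corresponds to a collision, we set
\[
V_z(x)=|x-z|,\qquad\nu_z=2,\qquad a_z=a .
\]
For the two ends we set
\[
V_0(x)=\max\{x,0\},\qquad V_M(x)=V_0(M-x),\qquad\nu_z=1,\qquad a_z=b .
\]
In all cases $LV_z=-\nu_z\delta_z$.

We correct $V_z$ to a zero-energy solution for $\sigma(D)$. At the ends this is the classical Wiener--Hopf method for semi-infinite arrays \cite{HK}. Let $\alpha=2(\rho^{-1}-1)/d\in\A$, so that $\alpha_0=a$, and let $q$ be as in \eqref{eq:q}. Define $W(n)=\alpha_0-\alpha_n$ and
\[
W_z(x)=W(x-z)\ \text{ for }z\in\Lambda,\qquad W_0(x)=b\,\ind_{x\geq1}+q_{x-1},\qquad W_M(x)=W_0(M-x).
\]
Then $W$ is even, $W_z(z)=0$, and $W_0$ vanishes for $x\leq0$. Moreover,
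\begin{equation}\label{eq:W}
|W_z(x)|\lesssim1,\qquad|\nabla W_z(x)|\lesssim\langle x-z\rangle^{-1+\eps}.
\end{equation}
Let $I=\{0,\dots,N\}$. This set supports the gradient of every slice.

\begin{lemma}\label{lem:scatt}
For every $0\leq z\leq M$,
\begin{equation}\label{eq:flux}
\rho(D)\nabla W_z+\nabla\tau(D)LV_z=0\qquad\text{on }I .
\end{equation}
The function $T_z=\tau(D)L(V_z+W_z)$ satisfies $T_z(z)=a_z$ and $|T_z(x)|\lesssim\langle x-z\rangle^{-1+\eps}$.
\end{lemma}

\begin{proof}
The symbols of $\nabla$ and $\nabla^*$ are $\bar\zeta-1$ and $\zeta-1$. Consider first a collision, translated to the origin. The left-hand side of \eqref{eq:flux} has transform $-(\bar\zeta-1)(\rho\alpha+2\tau)=0$. The transform of $L(V_z+W_z)$ is $-2-d\alpha=-2/\rho$. So $T_z$ has transform $-2\tau/\rho=\alpha$, which lies in $\A$ and has mean $a$.

Let $z=0$. By \eqref{eq:q}, the transform of $\nabla W_0$ is $(\rho_+^{-1}-1)/(1-\zeta)$. The left-hand side of \eqref{eq:flux} therefore has transform
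\[
\frac{\rho(\rho_+^{-1}-1)+\rho-1}{1-\zeta}=-\bar\zeta\,\frac{\rho_+(-\theta)-1}{1-\bar\zeta},
\]
whose coefficients vanish for $n\geq0$. The transform of $T_0$ is $-\tau/\rho_+\in\A$, and its mean is $b$ by Lemma \ref{lem:WH}. The case $z=M$ follows by reflection.
\end{proof}

\section{Approximate eigenvectors}\label{sec:approx}

\subsection{Construction}
Fix $S\leq N^{2/5}$, and let $\V_S$ be the real span of the eigenvectors of $H_0$ with $|\xi|^2=S$. We assume that $\V_S\neq\{0\}$, so that $m^3\leq3S$. Each $\psi\in\V_S$ equals $sF$ on $\Lambda^m$, where
\[
F(x)=\sum_{|n|^2=S}c_n\prod_{i=1}^m\sqrt{\frac2M}\,\sin\frac{\pi n_ix_i}M
\]
is defined for real $x$. Here the $n_i$ are positive integers, the coefficients $c_n$ are antisymmetric, and $\sum c_n^2=\|\psi\|^2$. The approximate eigenvector is $u=\psi+\chi\in\X$, where on $\Omega$
\begin{equation}\label{eq:chi}
\chi=\psi\cdot\Biggl[\sum_{i<j}\frac{W(x_i-x_j)}{|x_i-x_j|}+\sum_i\biggl(\frac{W_0(x_i)}{x_i}+\frac{W_M(x_i)}{M-x_i}\biggr)\Biggr].
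\end{equation}

Fix an admissible $y$. Let $\eta(y)$ be the sum of the terms in the bracket that do not involve $x_1$. Put $\ph=F(\cdot,y)$ and $f=s(\cdot,y)\ph$ on the real interval $[0,M]$, and $f=0$ outside it. Define
\[
A_j=\sup|\ph^{(j)}|,\qquad B(y)=mA_2+|\eta(y)|A_1 .
\]

For $z\in Z$ let $g_z=f/V_z$ on $[0,M]$, extended by continuity at $z$. Up to sign, $g_z$ equals $\ph(x)/(x-z)=\int_0^1\ph'(z+r(x-z))\,dr$. The sign can change only at the other points of $Z$, where $g_z$ vanishes. So $g_z$ is Lipschitz with constant $A_2$. The number $J_z=g_z(z)$ satisfies
\begin{equation}\label{eq:J}
J_z=\pm\ph'(z),\qquad|J_z|\leq A_2|z-z'|\quad\text{for all }z'\in Z\setminus\{z\},
\end{equation}
with a sign that depends only on $y$ and $z$. In particular, $\sum_z|J_z|\lesssim BM$. In the next lemma, $u$ and $\chi$ denote slices.

\begin{lemma}\label{lem:slice}
We have
\begin{equation}\label{eq:dec}
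Lf=\sum_{z\in Z}J_zLV_z+e_1,\qquad\nabla\chi=\sum_{z\in Z}J_z\nabla W_z+e_2,
\end{equation}
where $|e_1|\lesssim B\,\ind_{[0,M]}$ and $|e_2(x)|\lesssim BM^\eps(1+|x|/M)^{-1+\eps}$. Consequently,
\begin{align}
\rho(D)\nabla u-\nabla f&=O(BM^\eps)&&\text{on }I,\label{eq:r}\\
\tau(D)Lu&=\sum_{z\in Z}J_zT_z+O(BM^\eps)&&\text{on }[0,M].\label{eq:tauLu}
\end{align}
\end{lemma}

\begin{proof}
On $\Lambda\setminus Z$ we have $|Lf|=|L\ph|\leq A_2$. For $z\in Z$ we have $Lf(z)=-f(z+1)-f(z-1)=-\nu_zJ_z+O(A_2)$. This gives the bound on $e_1$.

On $[0,M]$ we have $\chi=\eta f+\sum_zg_zW_z$. Hence, for $x\in I$,
\[
e_2(x)=\eta\nabla f(x)+\sum_z\bigl[\nabla g_z(x)\,W_z(x+1)+(g_z(x)-J_z)\nabla W_z(x)\bigr],
\]
which is $O(BM^\eps)$ by \eqref{eq:W}. For $x\notin I$ we have $e_2=-\sum_zJ_z\nabla W_z$. In each non-zero term of this sum, an end $z'\neq z$ lies between $z$ and $x$, so $|J_z|\leq A_2\min\{M,|x-z|\}$ by \eqref{eq:J}. The bound on $e_2$ follows from \eqref{eq:W}.

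Since $(\rho(D)-1)\nabla f=\nabla\tau(D)Lf$, identity \eqref{eq:flux} shows that the left-hand side of \eqref{eq:r} equals $\rho(D)e_2+\nabla\tau(D)e_1$ on $I$. The remainder in \eqref{eq:tauLu} is $\tau(D)(e_1+\nabla^*e_2)$. Both are estimated by \eqref{eq:linf}.
\end{proof}

\subsection{Summation over slices}
Let $\psi,\tilde\psi\in\V_S$ be unit vectors. A tilde marks objects built from $\tilde\psi$, and sums over $y$ run over admissible $y$.

\begin{lemma}\label{lem:B}
We have $m\sum_yB(y)^2\lesssim S^{7/2}M^{-5}$.
\end{lemma}

\begin{proof}
Let $k=\pi\sqrt S/M$. Let $F_j$ be obtained from $F$ by multiplying $c_n$ by $(\pi n_1/M)^j$, restricting to $\Lambda^m$, and extending by zero. The function $\ph$ contains at most $\sqrt S$ frequencies, so $A_j^2\lesssim k\|F_j(\cdot,y)\|^2$ by the Cauchy--Schwarz inequality. By antisymmetry, $\|F_1\|^2=k^2/m$ and $\|F_2\|^2\leq k^4/m$. Also $\|\nabla F_1\|\leq k\|F_1\|$.

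The function $F_1$ vanishes when $x_i=x_j$ with $i,j\geq2$, and when $x_i\in\{0,M\}$. By the discrete Hardy inequality, dividing $F_1$ by $|x_i-x_j|$, $x_i$ or $M-x_i$ gives a function of norm at most $2\|\nabla_iF_1\|$. Hence, by \eqref{eq:W},
\[
\|\eta F_1\|\lesssim m\sum_i\|\nabla_iF_1\|\leq m^{3/2}k\|F_1\| .
\]
Altogether $m\sum_yB^2\lesssim m^3k^5$, and $m^3\leq3S$.
\end{proof}

\begin{lemma}\label{lem:walls}
We have $m\sum_y\sum_{z\in Z}\nu_za_zJ_z\tilde J_z=2\ell_m\pi^2SM^{-3}(\psi,\tilde\psi)$.
\end{lemma}

\begin{proof}
By \eqref{eq:J}, $J_z\tilde J_z=\partial_{x_1}F(z,y)\,\partial_{x_1}\tilde F(z,y)$. This vanishes if $y$ has a repeated entry, so we may sum over all $y\in\Lambda^{m-1}$. We expand in $c_n\tilde c_{\tilde n}$ and note that $m\sum_nn_1^2c_n\tilde c_n=S(\psi,\tilde\psi)$.

For $z=0$ or $z=M$, orthogonality forces $n_j=\tilde n_j$ for $j\geq2$, and hence $n=\tilde n$. Each end thus contributes $b\cdot2\pi^2SM^{-3}(\psi,\tilde\psi)$.

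For $z=x_2$, orthogonality forces $n_j=\tilde n_j$ for $j\geq3$, and hence $n_1^2+n_2^2=\tilde n_1^2+\tilde n_2^2$. With $\vartheta=\pi x_2/M$, we have
\[
2\cos(n_1\vartheta)\sin(n_2\vartheta)=\sin((n_1+n_2)\vartheta)+\sin((n_2-n_1)\vartheta).
\]
The squares of the two frequencies on the right have the same sum for $n$ and $\tilde n$. So the sum over $x_2$ of $\cos(n_1\vartheta)\sin(n_2\vartheta)\cos(\tilde n_1\vartheta)\sin(\tilde n_2\vartheta)$ vanishes unless $\{n_1,n_2\}=\{\tilde n_1,\tilde n_2\}$. It equals $M/4$ if $n=\tilde n$, and $0$ if the two entries are interchanged. Each of the $m-1$ collisions thus contributes $2a\cdot\pi^2SM^{-3}(\psi,\tilde\psi)$.
\end{proof}

\begin{proposition}\label{prop:first}
We have
\[
\bigl(H_0\psi,(K-K_0)H_0\tilde\psi\bigr)=\frac{2\ell_m\pi^2S}{M^3}(\psi,\tilde\psi)+O(S^{7/2}M^{-4+\eps}).
\]
\end{proposition}

\begin{proof}
Let $w=KH_0\psi$, so that $Q(w,v)=Q_0(\psi,v)$ for $v\in\X$. The left-hand side equals $Q(w,\tilde w)-Q_0(\psi,\tilde\psi)$. Expanding $Q(u-w,\tilde\psi-\tilde w)$ shows that it also equals
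\begin{equation}\label{eq:three}
-R(u,\tilde\psi)+Q(u-w,\tilde u-\tilde w)-Q(u-w,\tilde\chi).
\end{equation}
Put $\mathcal E=S^{7/2}M^{-4+\eps}$. By \eqref{eq:r}, for $v\in\X$,
\[
|Q(u-w,v)|=|Q(u,v)-Q_0(\psi,v)|\lesssim M^\eps\,m\sum_yB(y)\sum_{x\in I}|\nabla_1v(x,y)| .
\]
By Lemma \ref{lem:B}, this is $\lesssim\mathcal E^{1/2}\|\nabla v\|$. The same holds with tildes, so \eqref{eq:forms} gives $\|\nabla(\tilde u-\tilde w)\|\lesssim\mathcal E^{1/2}$. Hence the second term in \eqref{eq:three} is $O(\mathcal E)$. By \eqref{eq:dec} and \eqref{eq:W}, $\sum_{x\in I}|\nabla_1\tilde\chi(x,y)|\lesssim\tilde BM^{1+\eps}$, so the third term is $O(\mathcal E)$ as well.

For the first term, \eqref{eq:tauLu}, \eqref{eq:J} and Lemma \ref{lem:scatt} give, on each slice,
\[
\tau(D)Lu(z)=a_zJ_z+O(BM^\eps)\quad\text{for }z\in Z,\qquad\sum_{x=0}^M|\tau(D)Lu(x)|\lesssim BM^{1+\eps}.
\]
Since $L\tilde f=-\sum_z\nu_z\tilde J_z\delta_z+\tilde e_1$, it follows that
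\[
-(\tau(D)Lu,L\tilde f)=\sum_z\nu_za_zJ_z\tilde J_z+O(B\tilde BM^{1+\eps}).
\]
We multiply by $m$, sum over $y$, and apply Lemmas \ref{lem:B} and \ref{lem:walls}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{Eigenvalues near the band edge}

\begin{proof}[Proof of Theorem \ref{thm:edge}]
Let $V=K-K_0$, so that $\|V\|\lesssim M^{1+\eps}$ by Proposition \ref{prop:res}. Suppose that $1/\lambda$ is an eigenvalue of $K_0+rV$ for some $r\in[0,1]$, and that $|\lambda|\leq20N^{-8/5}$. As $K_0$ is Hermitian, $|\lambda^{-1}-\lambda_\xi^{-1}|\leq\|V\|$ for some $\xi$. Hence $\lambda_\xi\leq2|\lambda|$ and $|\lambda-\lambda_\xi|\leq2\|V\||\lambda|^2=o(M^{-2})$. By \eqref{eq:free},
\[
M^2\lambda/\pi^2=|\xi|^2+o(1),
\]
uniformly in $r$ and $m$. So no eigenvalue meets the circles $|M^2\lambda/\pi^2-S|=\frac12$ as $r$ goes from $0$ to $1$. This proves the count, and also the assertion about $|\lambda|\leq N^{-8/5}$.

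Let $Hv=\lambda v$ with $\|v\|=1$ and $\lambda$ inside the circle with index $S$. Let $\Pi$ be the orthogonal projection onto the complexification of $\V_S$. If $|\xi|^2\neq S$, then $|\lambda^{-1}-\lambda_\xi^{-1}|\gtrsim M^2/S^2$. This is clear if $\lambda_\xi\geq2|\lambda|$, and otherwise it follows from $|\lambda-\lambda_\xi|\gtrsim M^{-2}$. From $(\lambda^{-1}-K_0)v=Vv$ we get
\[
\|(1-\Pi)v\|\lesssim S^2M^{-1+\eps},
\]
which is the assertion about eigenvectors. In particular, $\|\Pi v\|\to1$.

Let $\Theta=M^2/(\pi^2S)$. By \eqref{eq:free}, $\|(K_0-\Theta)\Pi\|\lesssim1$. Proposition \ref{prop:first} then gives
\[
\Pi V\Pi=\frac{2\ell_m\Theta}M\,\Pi+O(S^{3/2}M^\eps)
\]
in operator norm. We apply $\Pi$ to $Kv=\lambda^{-1}v$ and use $\|\Pi V(1-\Pi)v\|\lesssim S^2M^\eps$. This yields
\[
\lambda^{-1}=\Theta\Bigl(1+\frac{2\ell_m}M\Bigr)+O(S^2M^\eps).
\]
Since $|\ell_m|\lesssim m\leq S\leq N^{2/5}$, taking reciprocals gives \eqref{eq:edge}.
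\end{proof}

\subsection{Slowly decaying eigenvalues}\label{sec:slow}

\begin{proof}[Proof of Theorem \ref{thm:slow}]
Let $u$ be a unit eigenvector and let $g$ be as in \eqref{eq:g}. Write $X=\|\nabla u\|$ and $Y=\|Lu\|$. By \eqref{eq:forms}, $|\lambda|\lesssim M^\eps X^2$. Proposition \ref{prop:rad} and the assumption on $\Gamma$ therefore give
\begin{equation}\label{eq:apriori}
\|g\|\lesssim M^{-7/5+\eps},\qquad X\lesssim M^{-2/5+\eps},\qquad|\lambda|\lesssim M^{-4/5+\eps}.
\end{equation}
By Lemma \ref{lem:symbol}(c), $\sum_id(\theta_i)\lesssim|\sum_i\sigma(\theta_i)|$. Taking the Fourier transform of \eqref{eq:g}, we obtain
\begin{equation}\label{eq:ell}
Y\lesssim|\lambda|+\|g\|,\qquad\|\nabla_1L_iu\|\lesssim|\lambda|X+\|g\| .
\end{equation}

Let $v$ be the result of applying $A$ to $u$ in the first variable. We pair \eqref{eq:g} with $\bar v$ and take real parts. By \eqref{eq:rellich}, the terms $(L_iu,\bar v)$ with $i\neq1$ and the term $(u,\bar v)$ are purely imaginary, and
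\begin{equation}\label{eq:virial}
2\|\nabla_1u\|^2-\tfrac12\|L_1u\|^2\leq|(g,\bar v)|+|R(u,\bar v)|+\im\lambda\,\|v\| .
\end{equation}
Clearly $\|v\|\lesssim M$. From $LA=AL-\partial^2$ and \eqref{eq:ell} we get $\|Lv\|\lesssim M(|\lambda|X+\|g\|)+Y$, which bounds $R(u,\bar v)$ through \eqref{eq:forms}.

The product $g\bar v$ is supported on points $x=(z,y)$ with $y$ admissible and $z\in Z$. At such points $|v(x)|\lesssim M(|u(z+1,y)|+|u(z-1,y)|)$. At an end, $u(1,y)=-L_1u(0,y)$ and $u(N,y)=-L_1u(M,y)$. At a collision $z=x_j$, the function $u$ is symmetric and vanishes on $\{x_1=x_j\}$, so
\[
u(z+1,y)=-\tfrac12\nabla_1\nabla_ju(x),\qquad u(z-1,y)=-\tfrac12\nabla_1^*\nabla_j^*u(x).
\]
As $\|\nabla_1\nabla_ju\|\leq Y$, we conclude that $|(g,\bar v)|\lesssim MY\|g\|$.

We insert these bounds into \eqref{eq:virial} and use $X^2=m\|\nabla_1u\|^2$ and \eqref{eq:ell}:
\[
|\lambda|\lesssim M^\eps X^2\lesssim M^\eps\bigl(|\lambda|+\|g\|\bigr)\bigl(|\lambda|+M\|g\|+M|\lambda|X\bigr)+M^{1+\eps}\Gamma .
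\]
By \eqref{eq:apriori}, the right-hand side is at most a constant times
\[
M^{-1/5+\eps}|\lambda|+M^{1+\eps}\bigl(\|g\|^2+\Gamma\bigr).
\]
For large $N$ the first term can be absorbed into the left-hand side. Proposition \ref{prop:rad} then gives $|\lambda|\lesssim M^{1+\eps}\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:slow}, an eigenvalue with $\Gamma\leq N^{-14/5}$ has $|\lambda|\lesssim N^{-9/5+\eps}$. So it is one of those in Theorem \ref{thm:edge}, with $S\leq N^{1/4}$. For all eigenvalues with such $S$, the imaginary part of \eqref{eq:edge} and \eqref{eq:gamma} give
\[
\Gamma=\bigl(\gE+(m-1)\gC\bigr)\frac S{M^3}\bigl(1+O(S^3N^{-1+\eps})\bigr).
\]
The relative error tends to zero uniformly for $S\leq N^{1/4}$. Hence, for large $N$, the eigenvalues with $S<S_n$ decay more slowly than those with $S=S_n$, and all remaining eigenvalues decay faster. By the count in Theorem \ref{thm:edge}, the rate $\Gamma_n^{(m)}$ belongs to an eigenvalue with $S=S_n$. The formula for $\Gamma^{(m)}_n$ and the assertion about eigenvectors follow.
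\end{proof}

\end{document}
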